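\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Le}{\vec{L}_{\eps}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\DeclareMathOperator{\Bin}{Bin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Smoothed game connectivity and adaptive dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study adaptive dynamics in games that are chosen by an adversary and then slightly perturbed. Take \emph{any} generic $n$-player $k$-action game with $n$ large and, for each player and each profile of her opponents, shuffle her payoffs with probability $\eps$. We show that if the perturbed game has a pure Nash equilibrium, then the random best-response dynamic finds one with high probability, in time polynomial in the size of the game for fixed $\eps$ and $k$. Very little noise is needed. When $\log k=o(n)$, the sharp threshold for the fraction of best responses that must change is $\log(nk)/(3n)$, and we locate the threshold for all larger $k$ as well. We also find sharp thresholds for the perturbed game to be weakly acyclic and to be connected. For two-action games, we determine the exact noise level at which the impossibility theorem of Hart and Mas-Colell ceases to apply to simple adaptive dynamics. The many-player connectivity theorem of Johnston, Savery, Scott and Tarbush is the case $\eps=1$.
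\end{abstract}

\section{Introduction}

One reason to expect Nash equilibrium play is that players might reach it by adjustment, each reacting only to her own preferences and to the most recent play. \citet{HM03,HM06} showed that this cannot be guaranteed: every such `simple adaptive' dynamic fails on some game that has a pure Nash equilibrium. \citet*{JSST23,JSST26} answered with an average-case theorem. Among generic games with many players and at least one pure equilibrium, almost all are \emph{connected}, meaning that best-response paths lead from every non-equilibrium profile to every pure equilibrium. In a connected game, simple dynamics do converge.

An average-case theorem does not say whether the games of interest are among the exceptions. The best responses of a uniformly random game have no structure at all, whereas those of a game from economics or engineering have a great deal. Connectedness also gives no useful bound on the time to convergence. In the theory of algorithms, the standard response to such concerns is the smoothed analysis of \citet{ST04}, in which an adversary picks the instance and nature adds a little noise.

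Here we carry out a smoothed analysis of equilibrium convergence in general normal-form games. We show that convergence is typical in a small neighbourhood of \emph{every} game. For a fixed number of actions it is enough to change $O(\log n)$ of the $n$ best responses at a typical profile, and we find the optimal constant (Theorem~\ref{thm:main}). With so little noise the perturbed game need not be connected, and it may contain exponentially many sets in which play would cycle for ever. The dynamic nevertheless avoids them all, and it converges in a time that we bound. We then determine how much more noise is needed to remove these sets altogether (Theorem~\ref{thm:connect}). For two actions, we show that no other simple adaptive dynamic converges from every starting profile with less noise (Theorem~\ref{thm:two}).

\paragraph*{Roadmap} Section~\ref{sec:model} describes the model, Sections~\ref{sec:results} and~\ref{sec:dynamics} give the results, and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:random} states the underlying theorems on random directed graphs, which are proved in Sections~\ref{sec:overview}--\ref{sec:growth}. The matching lower bounds are in Section~\ref{sec:sharp}.

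\subsection{Model}\label{sec:model}

A \emph{game} has players $[n]=\{1,\dots,n\}$, each with action set $[k]$ and a complete and transitive preference relation on the set $[k]^n$ of \emph{profiles}. A \emph{line in direction $i$} is a set of $k$ profiles that agree outside coordinate $i$. The game is \emph{generic} if each player $i$ strictly ranks the profiles of each line in direction $i$. Her favourite is then the \emph{winner} of the line. We write $\cG(n,k)$ for the set of generic games, where $k\geq2$.

The \emph{best-response graph} has vertex set $[k]^n$ and, for each line, an edge to the winner from each other point of the line. Its sinks are the pure Nash equilibria. A game is \emph{weakly acyclic} if every vertex can reach a sink. It is \emph{connected} if there is a sink and every non-sink can reach every sink.

\begin{definition}
Let $g\in\cG(n,k)$ and $\eps\in(0,1]$. The \emph{$\eps$-perturbation} $g_\eps$ is obtained as follows. Independently for each player $i$ and each line in direction $i$, with probability $\eps$ we permute uniformly at random the positions of the $k$ profiles of that line in $i$'s ranking. We write
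\[
p=\eps(1-1/k)\qquad\text{and}\qquad r=1-p
\]
for the probabilities that a given line changes and keeps its winner, respectively.
\end{definition}

When $\eps=1$, the best-response graph of $g_\eps$ is distributed as that of a uniformly random member of $\cG(n,k)$, whatever $g$ is.

The \emph{random best-response dynamic} starts at a given profile. At each step one player is chosen uniformly at random and plays her best response. Let $\tau$ be the first time at which play is at a pure Nash equilibrium, and let $\mathsf{PNE}$ be the event that $g_\eps$ has one.

\subsection{Results on convergence and game connectivity}\label{sec:results}

Throughout, the meaning of `$n$ sufficiently large' does not depend on $k$ or on the game.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every $\eta\in(0,1/3]$, all sufficiently large $n$, all $k\geq2$, all $\eps\in(0,1]$ and every starting profile.
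\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r^n\leq(nk)^{-1/3-\eta}$, then for every $g\in\cG(n,k)$,
\[
\Prob\big(\tau\leq k^{Cn\log(2/\eps)}\mid\mathsf{PNE}\big)\geq1-n^{-\eta}.
\]
\item If $r^n\geq(nk)^{-1/3+\eta}$, then for some $g\in\cG(n,k)$ we have $\Prob(\tau<\infty\mid\mathsf{PNE})\leq(nk)^{-\eta}$.
\end{enumerate}
\end{theorem}

When $\log k=o(n)$, the threshold is thus at $p\sim\log(nk)/(3n)$. Part (i) holds even when $\mathsf{PNE}$ is very unlikely. For fixed $\eps$, the time bound is polynomial in the number $k^n$ of profiles. This is unavoidable, since order $k^{n-1}$ steps are needed already when $\eps=1$ (see Section~\ref{sec:prelim}). Part (ii) shows that the many-action regime is fragile: if $n$ is large but fixed and $k\to\infty$, then no fixed $\eps<1$ is enough.

Theorem~\ref{thm:main} concerns a starting profile that is fixed before the noise is drawn. Convergence from all starting profiles at once needs more noise.

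\begin{theorem}\label{thm:connect}
There is an absolute constant $c_0>0$ such that, for every $\eta\in(0,1/4)$, there is $c>0$ for which the following holds for all sufficiently large $n$, all $k\geq 2$ and all $\eps\in(0,1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r\leq k^{-1/4-\eta}$, then $\Prob(g_\eps\text{ is weakly acyclic}\mid\mathsf{PNE})\geq1-e^{-cn}$ for every $g$.
\item If $r\leq k^{-1/2-\eta}$ and $kr\leq e^{c_0n}$, then $\Prob(g_\eps\text{ is connected}\mid\mathsf{PNE})\geq1-e^{-cn}$ for every $g$.
\item If $r\geq k^{-1/4+\eta}$, then the probability in \textup{(i)} is at most $e^{-n}$ for some $g$. If $r\geq k^{-1/2+\eta}$, then the same is true of the probability in \textup{(ii)}.
\end{enumerate}
\end{theorem}

For $\eps=1$ we have $kr=1$. Part (ii) then says that all but a fraction $e^{-cn}$ of the games in $\cG(n,k)$ with a pure equilibrium are connected, uniformly in $k$. \citet{JSST23} obtained this rate for $k=O(\sqrt{n/\log n})$. \citet[Theorem 2]{JSST26} covered all $k$, without the exponential rate, by combining that result with a different argument for large $k$. We use neither result. Since we take $n$ large, we do not recover their exact limits for fixed $n$.

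\subsection{Implications for adaptive dynamics in games}\label{sec:dynamics}

In a \emph{simple adaptive dynamic}, the players draw their next actions independently, each from a distribution that depends only on her own preference relation and the current profile. An example is the \emph{best-response dynamic with inertia}, in which each player best-responds with some probability $q\in(0,1)$ and otherwise repeats her action.

\begin{corollary}
Under the hypothesis of Theorem~\ref{thm:main}\textup{(i)}, there is a simple adaptive dynamic with the following property. For every $g$ and every starting profile, conditional on $\mathsf{PNE}$, it settles at a pure equilibrium of $g_\eps$ within $k^{O(n\log(2/\eps))}$ periods with probability at least $1-n^{-\eta}-2/n$.
\end{corollary}

\begin{proof}
Let $T=\lceil k^{Cn\log(2/\eps)}\rceil$ and use inertia with $q=1/(n^2T)$. Consider the first $T$ periods in which somebody revises. With probability at least $1-Tnq=1-1/n$, each has just one reviser, who is uniformly distributed. By Markov's inequality, they all occur by time $nT/q$ with probability at least $1-1/n$.
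\end{proof}

The particular form of the noise is unimportant. Suppose that the winners of a random game are independent and that each point of each line wins with probability at least $\eps/k$. The winners are then distributed as those of $g_\eps$ for a suitable random $g$. Inequalities of the form $\Prob(A\cap\mathsf{PNE})\leq\lambda\Prob(\mathsf{PNE})$ survive averaging over $g$, so our positive results apply. Here is an example.

\begin{corollary}
Fix $k$. Take any $n$-player $k$-action game with payoffs in $[0,1]$, and add to the payoffs independent centred Gaussians of variance $\omega^2\geq2/\log n$. Conditional on the existence of a pure equilibrium, the random best-response dynamic reaches one within $k^{Cn(\log(2k)+\omega^{-2})}$ steps with probability $1-o(1)$.
\end{corollary}

\begin{proof}
Let $P$ be the standard Gaussian measure on $\mathbb{R}^k$, let $Q$ be its translate by $-1/\omega$ in coordinate $x$, and let $A$ be the event that coordinate $x$ is the largest. Action $x$ is the best response on a given line with probability at least $Q(A)$. By Cauchy--Schwarz, $k^{-2}=P(A)^2\leq Q(A)e^{1/\omega^2}$. So Theorem~\ref{thm:main}(i) applies with $\eps=e^{-1/\omega^2}/k\geq n^{-1/2}/k$.
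\end{proof}

The best-response dynamic with inertia converges almost surely, from every starting profile, in every weakly acyclic game \citep{Young04}. Could a cleverer dynamic achieve this with less noise than Theorem~\ref{thm:connect}(i) requires? For two actions the answer is no. Given a simple adaptive dynamic $f$, let $S(f,g)$ be the probability, conditional on $\mathsf{PNE}$, that $f$ converges almost surely to a pure equilibrium of $g_\eps$ from every starting profile.

\begin{theorem}\label{thm:two}
Let $k=2$, fix $\eps\in(0,1]$, and put $\eps^*=2-2^{3/4}\approx0.318$. If $\eps>\eps^*$, then $\sup_f\min_gS(f,g)\to1$ as $n\to\infty$. If $\eps<\eps^*$, then $\sup_f\min_gS(f,g)\leq0.999$ for all sufficiently large $n$.
\end{theorem}

The first assertion follows from Theorem~\ref{thm:connect}(i), because $\eps>\eps^*$ is equivalent to $r<2^{-1/4}$. The second is a smoothed form of the theorem of Hart and Mas-Colell. We do not know whether the threshold of Theorem~\ref{thm:main} is also optimal among all simple adaptive dynamics.

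\subsection{Related work in game theory}\label{sec:related}

Besides \citet{JSST23,JSST26}, the closest work concerns two-action games with i.i.d.\ payoffs that may be tied. \citet*{ACSZ21} used percolation on the hypercube to prove that best-response dynamics converge when the probability of a tie is below $2^{3/4}-1$. That constant comes from the same count of four-cycles as our $\eps^*$. \citet*{CNZ24} extended the result to every fixed tie probability below $1$ by showing that play meets an equilibrium before it meets a trap. We owe to them the idea that equilibria can outcompete traps. Other work on dynamics in random games includes \citet{Heinrich23} on the order of play and \citet*{MQS24} on correlated payoffs. In all of these models the law of the game looks the same at every profile. In ours the adversary may impose arbitrary drifts and plant obstacles, and the noise may vanish as $n$ grows.

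Smoothed analysis has been applied to computing mixed equilibria \citep*{CDT09} and to improvement dynamics in potential games \citep*{BKM20,GGM22}. In potential games convergence is automatic, and only its speed is at issue. Our model is closer to the randomly perturbed graphs of \citet*{BFM03}. To connect vertices we grow large sets around them and then make many independent attempts in disjoint subcubes. This strategy comes from hypercube percolation; see \citet*{AKS82} and, for short paths, \citet*{ADLZ25}.

\section{Random subgraphs of directed Hamming graphs}\label{sec:random}

Theorems~\ref{thm:main} and~\ref{thm:connect} involve only the winners of $g_\eps$. Fix a \emph{base winner} $w_0(L)\in L$ for every line $L$, and put $\beta=\eps/k$. The winners $w(L)$ are independent, with
\[
\Prob(w(L)=x)=\begin{cases}r&\text{if }x=w_0(L),\\ \beta&\text{for every other }x\in L.\end{cases}
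\]
Note that $\beta\leq r$ and $\eps/2\leq p\leq\eps$. Let $\Le$ be the resulting best-response graph, and let $Z$ be its number of sinks. Write $R(u)$ for the set of vertices that $u$ can reach, including $u$ itself. A \emph{trap} is a strongly connected set of at least two vertices with no edge leaving it. Every set $R(u)$ contains a sink or a trap.

We call the random best-response dynamic \emph{the walk}. At time $j\geq1$ it \emph{queries} a uniformly random line $L_j$ through its position $X_{j-1}$, and it moves to $X_j=w(L_j)$.

We write $K=nk$ and always assume that $n$ is sufficiently large. Terms $o(1)$ tend to zero as $n\to\infty$, uniformly in $k$, $\eps$ and $w_0$. Except in Section~\ref{sec:sharp}, we assume that
\begin{equation}\label{eq:standing}
r^n\leq K^{-1/3},
\end{equation}
which follows from the hypothesis of each positive result. This gives $p\geq1-n^{-1/(3n)}$, and hence
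\begin{equation}\label{eq:basic}
\eps\geq p\geq\frac{\log n}{6n}\qquad\text{and}\qquad\frac1K\leq\beta\leq\frac1k.
\end{equation}

Our first theorem on $\Le$ says that small traps are the only obstruction to fast convergence.

\begin{theorem}\label{thm:reach}
There are absolute constants $c,c_0,C>0$ such that, conditional on $Z\geq1$, the graph $\Le$ has the following properties with probability at least $1-e^{-cn}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item From every starting vertex, with probability at least $1-e^{-n}$, the walk reaches a sink or a trap of size at most $n^4$ within $k^{Cn\log(2/\eps)}$ steps.
\item If $r\leq k^{-1/2}$ and $kr\leq e^{c_0n}$, then every $u$ with $|R(u)|>n^4$ can reach every sink.
\end{enumerate}
\end{theorem}

The second says that the walk is unlikely to fall into a small trap. Here the probabilities are over both the graph and the walk.

\begin{theorem}\label{thm:traps}
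Let $\eta\in(0,1/3]$ and suppose that $r^n\leq K^{-1/3-\eta}$. For every starting vertex,
\[
\Prob(\text{the walk enters a trap of size at most }n^4)\leq K^{-2\eta}\,\Prob(\text{the walk reaches a sink}).
\]
\end{theorem}

The right-hand side is at most $K^{-2\eta}\Prob(Z\geq1)$. So the conditional failure probability in Theorem~\ref{thm:main}(i) is at most $e^{-cn}+e^{-n}+K^{-2\eta}\leq n^{-\eta}$, which proves that statement.

The exponent $1/3$ arises as follows. The adversary can plant a four-cycle with no exits, and it survives with probability about $r^{4n}$. One of its vertices becomes a sink with probability about $\beta r^n$. The ratio of these is $r^{3n}/\beta$, and near the threshold $\beta=K^{-1+o(1)}$.

\section{Proofs of Theorem \ref{thm:reach} and Theorem \ref{thm:connect}(i)--(ii)}\label{sec:overview}

We deduce these results from lemmas that are proved later. A single path of length $\ell$ is followed with probability only $n^{-\ell}$, which is too small for our time bound. We therefore show that short paths survive when most lines are deleted at random, which forces there to be many of them.

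Put
\[
m=n-2,\qquad\delta=10^{-4},\qquad C_0=32\delta^{-3},\qquad\rho=C_0/n,\qquad\theta=\rho/\eps.
\]
By \eqref{eq:basic}, $1/n\leq\theta\leq1$. Independently of everything else, \emph{mark} each line with probability $\theta$. A given line is then marked and won by a given point with probability at least $\rho/k$. An edge is marked if its line is. Lines and edges in the first $m$ directions are called \emph{inner}. The $k^2$ sets obtained by fixing the last two coordinates are called \emph{blocks}.

\begin{definition}
Let $\ell_0=10^5n\log k$. A vertex is an \emph{emitter} if it can reach at least $k^{0.985m}$ vertices along paths of at most $\ell_0$ marked inner edges. It is a \emph{receiver} if it can be reached from at least $k^{0.985m}$ vertices along such paths. A sink is \emph{good} if it can be reached from a receiver in at most $10^6\log n$ steps.
\end{definition}

Let $M=\lceil C_1\eps^{-1}\log(1/\beta)\rceil$, where $C_1$ is a large absolute constant. By \eqref{eq:basic},
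\begin{equation}\label{eq:M}
M\leq n\log K\qquad\text{and}\qquad M\log n=O(n\log(1/\beta))=O(n\log k\cdot\log(2/\eps)).
\end{equation}
We call $u$ \emph{confined} if $|R(u)|\leq\min\{M,n^4\}$.

\begin{lemma}\label{lem:meet}
With probability at least $1-\beta^{2n}$, every emitter can reach every receiver along a marked path of length at most $3\ell_0$.
\end{lemma}

\begin{lemma}\label{lem:forward}
With probability at least $1-\beta^{2n}$, every unconfined vertex can reach an emitter in at most $M+10^6\log n$ steps.
\end{lemma}

\begin{lemma}\label{lem:backward}
There is an absolute constant $c_1>0$ such that every vertex $s$, conditional on being a sink, is good with probability at least $1-\kappa$, where $\kappa=\exp(-c_1\eps n^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Let $\mu=\expec Z$. Lemma~\ref{lem:sinks} below gives $\operatorname{Var}Z\leq\mu$ and $\Prob(Z\geq1)\geq\frac12\min\{1,\mu\}$. Also $\Prob(Z\geq1)\geq\beta^n$, since any given vertex is a sink with at least this probability.

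Let $Z'$ count the sinks that are not good, so that $\expec Z'\leq\kappa\mu$. If $\mu\leq\kappa^{-1/2}$, then $\Prob(Z'\geq1)\leq\sqrt\kappa\min\{1,\mu\}$. Otherwise
\[
\Prob(Z=Z')\leq\Prob(Z\leq\mu/2)+\Prob(Z'\geq\mu/2)\leq4/\mu+2\kappa\leq6\sqrt\kappa.
\]
In both cases, conditional on $Z\geq1$, there is a good sink with probability at least $1-12\sqrt\kappa$.

Put $\ell_1=M+2\cdot10^6\log n$ and $\ell_2=3\ell_0$. Call a path \emph{cheap} if it has at most $\ell_1+\ell_2$ edges, of which at most $\ell_1$ are unmarked. Let $\cE$ be the event that every unconfined vertex has a cheap path to a sink. Concatenating the paths from the three lemmas and erasing loops gives
\[
\Prob(\cE^c\mid Z\geq1)\leq12\sqrt\kappa+2\beta^n=e^{-\Omega(n)}.
\]
By Markov's inequality, with conditional probability $1-e^{-\Omega(n)}$ the graph satisfies $\Prob(\cE\mid\Le)\geq1/2$. Fix such a graph.

Let $u$ be unconfined, and let $P$ range over the paths of length at most $\ell_1+\ell_2$ from $u$ to a sink. The edges of a path lie on distinct lines, because all edges on one line have the same head. A union bound over the marks therefore gives
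\[
\frac12\leq\sum_P2^{|P|}\theta^{|P|-\ell_1}\leq\theta^{-\ell_1}(2n\theta)^{\ell_1+\ell_2}\sum_Pn^{-|P|}.
\]
The first $|P|$ steps of the walk follow $P$ with probability $n^{-|P|}$, and these events are disjoint. So the walk from $u$ reaches a sink within $\ell_1+\ell_2$ steps with probability at least $\frac12(2n)^{-\ell_1}(2C_0/\eps)^{-\ell_2}$.

From a confined vertex, the walk reaches a sink or a trap of size at most $n^4$ within $M$ steps with probability at least $n^{-M}$. By \eqref{eq:M}, both probabilities are at least some $\pi=k^{-O(n\log(2/\eps))}$. Running the walk for $\lceil n/\pi\rceil$ stretches of length $\lceil\ell_1+\ell_2\rceil$ proves (a).

In (b) we have $\eps\geq1/4$ and $\mu\leq(kr)^n$. Taking $c_0=c_1/8$ and using $kr\geq1$, we get
\[
\Prob(Z'\geq1)\leq\kappa(kr)^n\min\{1,\mu\}\leq e^{-c_1n^2/8}\min\{1,\mu\}.
\]
So all sinks are good with conditional probability $1-e^{-\Omega(n)}$, and (b) follows from Lemmas~\ref{lem:meet} and~\ref{lem:forward}.
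\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connect}\textup{(i)--(ii)}]
In (i), let $B$ be the event that there is a trap of size at most $n^4$. In (ii), let $B$ be the event that some non-sink $u$ has $|R(u)|\leq n^4$. Property (a) of Theorem~\ref{thm:reach} rules out larger traps. So, by that theorem, it suffices to show that $\Prob(B\mid Z\geq1)\leq e^{-cn}$.

For $t\leq n^4$, Lemma~\ref{lem:closure} below bounds the expected number of $u$ with $|R(u)|=t$ by
\[
k^n\big(en\,r^{n-\log_2(2n^4)}\big)^t.
\]
Traps have at least four vertices (Lemma~\ref{lem:degree}). Summing over $t\geq4$ in (i), and over $t\geq2$ in (ii), gives $\Prob(B)\leq2k^{-\eta n}$.

Now condition on a given vertex $s$ being a sink. A set $R(u)$ that does not contain $s$ meets no line through $s$, so the same estimate applies to such sets. Sets that contain $s$ matter only in (ii). If such a set has size $t$, there are at most $K^t$ choices for $u$, so Lemma~\ref{lem:closure} with $y=1$ bounds their contribution by
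\[
\sum_{t=2}^{n^4}(enK)^tr^{(t-1)n-t\log_2(2t)}\leq\sum_{t\geq2}\big(en^2k\,r^{n/3}\big)^t\leq k^{-n/4}.
\]
Thus $\Prob(B\mid s\text{ is a sink})\leq3k^{-\eta n}$. Summing over $s$, and using the unconditional bound as well, we obtain
\[
\Prob(B,\,Z\geq1)\leq3k^{-\eta n}\min\{1,\mu\}\leq6k^{-\eta n}\Prob(Z\geq1).\qedhere
\]
\end{proof}

\section{Probabilistic preliminaries}\label{sec:prelim}

We use the Chernoff bound $\Prob(X\leq\expec X/2)\leq e^{-\expec X/8}$ for binomial $X$. We also use the standard fact that, if each trial in a sequence succeeds with probability at least $q$ given the past, then the successes dominate independent Bernoulli$(q)$ variables.

The next two lemmas hold for any independent winners. Let $\sigma(s)$ be the probability that $s$ is a sink.

\begin{lemma}\label{lem:sinks}
With $\mu=\expec Z$, we have $\operatorname{Var}Z\leq\mu$ and $\Prob(Z\geq1)\geq\mu/(1+\mu)\geq\frac12\min\{1,\mu\}$.
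\end{lemma}

\begin{proof}
Two vertices on a common line cannot both be sinks, and two vertices on no common line are sinks independently. So $\expec Z^2\leq\mu+\mu^2$, and Cauchy--Schwarz gives the rest.
\end{proof}

For a vertex or a set of vertices $T$, let $\tau_T$ be the first $j$ for which $L_j$ meets $T$, and let $h(T)=\Prob(\tau_T<\infty)$. When $\tau_T<\infty$, the \emph{history at $\tau_T$} consists of the lines $L_1,\dots,L_{\tau_T}$ and the winners of $L_1,\dots,L_{\tau_T-1}$.

\begin{lemma}\label{lem:first}
Given the history at $\tau_T$, the winners of the lines other than $L_1,\dots,L_{\tau_T-1}$ are independent and have their original laws. In particular, this holds for all lines that meet $T$, and
\[
\Prob(\text{the walk reaches a sink})=\sum_sh(s)\sigma(s).
\]
\end{lemma}

\begin{proof}
The occurrence of a given history depends only on the choices of players and on the winners that it lists. The walk reaches a sink $s$ if and only if $\tau_s<\infty$, and it reaches at most one sink.
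\end{proof}

When $\eps=1$, the same argument gives $\Prob(\tau\leq j)\leq(1+jk)k^{-n}$, because $j$ lines contain at most $jk$ vertices. This is the lower bound on the time mentioned after Theorem~\ref{thm:main}.

We also need some isoperimetric estimates. Given a set $\cL$ of inner lines, call a vertex \emph{fertile} if at least $\delta m$ of the inner lines through it lie outside $\cL$.

\begin{lemma}\label{lem:iso}
Let $S$ be a non-empty set of vertices, and let $\cL$ be a non-empty set of inner lines.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At most $|S|\log_2|S|$ pairs $(x,L)$ have $x\in S\cap L$ and $|S\cap L|\geq2$.
\item If $|S|\leq k^{0.995m}$, then at least $\delta m|S|$ pairs $(x,L)$ have $L$ inner, $x\in S\cap L$ and $|L\setminus S|\geq\delta k$.
\item If $k|\cL|\leq k^{0.995m}$, then at least $\delta|\cL|$ lines of $\cL$ contain at least $\delta k$ fertile vertices.
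\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be uniform on $S$. The chain rule for entropy gives Han's inequality $\sum_iH(X_i\mid X_{-i})\leq H(X)$, which here reads
\[
\sum_L|S\cap L|\log|S\cap L|\leq|S|\log|S|.
\]
This proves (a). By concavity, $k-j\geq(k-1)(1-\log_kj)$ for $1\leq j\leq k$. So if $|S|\leq k^{0.995m}$, then
\begin{equation}\label{eq:boundary}
\sum_{L\text{ inner}}|S\cap L|\,|L\setminus S|\geq(k-1)|S|\big(m-\log_k|S|\big)\geq\frac{km|S|}{400}.
\end{equation}
The pairs $(x,L)$ with $|L\setminus S|<\delta k$ contribute at most $\delta km|S|$ to this sum, and each other pair contributes at most $k$. This proves (b).

For (c), let $S$ now be the set of vertices that are not fertile. Each lies on a line of $\cL$, so $|S|\leq k|\cL|$. If (c) fails, then $\sum_{L\in\cL}|L\setminus S|\leq2\delta k|\cL|$, and so $m|S|\geq\sum_{L\in\cL}|L\cap S|\geq k|\cL|/2$. The lines in $\cL$ then contribute at most $2\delta k^2|\cL|\leq4\delta km|S|$ to the sum in \eqref{eq:boundary}. The other inner lines contribute at most $\delta km|S|$. As $5\delta<1/400$, this is a contradiction.
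\end{proof}

To \emph{explore from $u$} means the following. Initially only $u$ is reached. We process the reached vertices one at a time. To process $x$, we go through the lines containing $x$, reveal each winner that is not yet known, and declare all these winners reached. A revelation is \emph{clean} if, at that moment, $x$ is the only reached vertex on the line. Given the past, a clean revelation reaches a new vertex with probability at least $1-r=p$.

\begin{lemma}\label{lem:closure}
Suppose that the winners of some set $F$ of lines have been revealed. Let $t\geq1$ and $y\geq0$. Consider the event that $|R(u)|=t$ and that some set $Y\subseteq R(u)$ with $|Y|\leq y$ meets every line of $F$ that meets $R(u)$. Its conditional probability is at most
\[
(enp)^t\,r^{(t-y)n-t\log_2(2t)}.
\]
\end{lemma}

\begin{proof}
Explore from $u$. On this event, any line that meets $R(u)$ in a single vertex $x\notin Y$ gives a clean revelation. By Lemma~\ref{lem:iso}(a), there are at least $J=\lceil(t-y)n-t\log_2t\rceil$ such lines, and at most $t$ of them reach new vertices. Since $np\geq1$, the bound is trivial if $J\leq t$. Otherwise the probability is at most
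\[
\Prob(\Bin(J,p)\leq t)\leq r^{J-t}\sum_{j\leq t}\frac{(tnp)^j}{j!}\leq r^{J-t}(enp)^t.\qedhere
\]
\end{proof}

\section{The walk meets a sink before a small trap}\label{sec:traps}

In this section we prove Theorem~\ref{thm:traps}. The adversary can steer the walk, so we know almost nothing about the numbers $h(s)$. Instead of estimating them, we stop the walk when it first queries a line through a well-chosen vertex $s$. At that moment $s$ is much more likely to be a sink than to lie in a small trap. The vertex $s$ must have small out-degree $d(s)$ and must be close to the point where the walk enters the trap.

\begin{lemma}\label{lem:degree}
Let $T$ be a trap of size $t$ and let $v\in T$. Then $t\geq4$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Either $v$ or one of its out-neighbours has out-degree at most $\sqrt{2t}$.
\item Either $3d(v)\leq t-1$, or some out-neighbour $s$ of $v$ has $3d(s)\leq t-2$.
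\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_d$ be the out-neighbours of $v$. They lie in distinct directions from $v$. There is also an in-neighbour of $v$ in $T$, so $T$ has at most $t-d-2$ vertices at Hamming distance two from $v$.

As $v_j$ wins the line through $v$ and $v_j$, every out-neighbour of $v_j$ is at distance two from $v$. Such a vertex is adjacent to at most two of the $v_j$, and each pair $v_i,v_j$ is adjacent to just one such vertex. Hence
\begin{equation}\label{eq:degsum}
d\leq\sum_jd(v_j)\leq(t-d-2)+\min\Big\{t-d-2,\binom d2\Big\}.
\end{equation}
This gives $t\geq d+3\geq4$. Writing $d'=\min_jd(v_j)$, it also gives $d'\leq2(t-d-2)/d$, which proves (a).

For (b), suppose that $3d\geq t$, so that $d\geq2$. If $d=2$, then $t\in\{5,6\}$, and the sum in \eqref{eq:degsum} is at most $3$. So $d'=1$ and $3d'\leq t-2$. If $d\geq3$ and $t\leq8$, then $3d'\leq2(t-5)\leq t-2$. Finally, $d\geq t/3$ gives $d'\leq4-12/t$. Thus $d'\leq2$ for $9\leq t\leq11$ and $d'\leq3$ for $t\geq12$, and in both cases $3d'\leq t-2$.
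\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traps}]
Successive perturbations with parameters $\eps''$ and $\eps'$ have the same effect on the winners as one perturbation with $1-\eps=(1-\eps')(1-\eps'')$. The claimed inequality survives averaging over $w_0$, so we may decrease $\eps$ until $r^n=K^{-1/3-\eta}$. Then
\[
np\leq\log K,\qquad1/r\leq K^{1/n},\qquad\beta\leq2p/k\leq K^{-1+o(1)}.
\]
Let $d_0(x)$ be the out-degree of $x$ under the base winners.

\emph{Two estimates.} Fix $s$, and let $\Prob'$ denote probability conditional on a history at $\tau_s$. If $\pi_L$ is the probability that $s$ wins $L$, then
\[
\Lambda:=\sum_{L\ni s}\frac{1-\pi_L}{\pi_L}\leq\frac{d_0(s)}{\beta}+\frac{np}{r}\leq(d_0(s)+1)K.
\]
By Lemma~\ref{lem:first}, for every $d\geq0$,
\begin{equation}\label{eq:deg}
\Prob'(d(s)\leq d)\leq\sigma(s)\sum_{i\leq d}\frac{\Lambda^i}{i!}\leq e\,\sigma(s)\big((d_0(s)+1)K\big)^d.
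\end{equation}
Say that $s$ is \emph{$y$-fresh} if $\tau_s<\infty$ and there is a set $Y$ with $s\in Y\subseteq R(s)$ and $|Y|\leq y$ such that each of $L_1,\dots,L_{\tau_s-1}$ that meets $R(s)$ also meets $Y$. Reveal the lines through $s$ and then apply Lemma~\ref{lem:closure}. For $t\leq n^4$ this gives
\begin{multline}\label{eq:key}
\Prob'\big(d(s)\leq d,\ |R(s)|=t,\ s\text{ is $y$-fresh}\big)\\
\leq\sigma(s)\,(d_0(s)+1)^d\,K^{d-(t-y)(1/3+\eta)+o(t)}.
\end{multline}

\emph{Entering a trap.} Suppose that the walk enters a trap $T$ of size $t\leq n^4$. Every line that meets $T$ has its winner in $T$, so $v=X_{\tau_T}$ lies in $T$. Moreover $\tau_v=\tau_T$, so $v$ is $1$-fresh.

Let $s$ be an out-neighbour of $v$. No line won by $v$ contains $s$. Condition on the graph and on the walk up to time $\tau_T$. With probability $1/d(v)\geq1/t$, the walk leaves $v$ by moving to $s$, and then $s$ is $2$-fresh, with $Y=\{s,v\}$. With probability $1/n$, it does so at the very next step, and then only one line that meets $T$ is queried before $\tau_s$.

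Put $t_0=2000$, and call $x$ \emph{heavy} if $d_0(x)\geq5t_0$. In each of three cases we choose a vertex $s$ as a function of $T$ and $v$, and sum over its possible values. Write $H=\sum_sh(s)\sigma(s)$, which is the probability that the walk reaches a sink.

\emph{Case 1: $t>t_0$.} Choose $s$ by Lemma~\ref{lem:degree}(a). With conditional probability at least $1/t$, it is $2$-fresh. As $d_0(s)+1\leq K$, the bound in \eqref{eq:key} with $d=\sqrt{2t}$ and $y=2$ is at most
\[
\sigma(s)K^{2\sqrt{2t}-(t-2)/3+o(t)}\leq\sigma(s)K^{-t/4}.
\]
So this case has probability at most $H\sum_{t>t_0}tK^{-t/4}$.

\emph{Case 2: $t\leq t_0$ and $T$ has no heavy vertex.} Choose $s$ by Lemma~\ref{lem:degree}(b). Put $y=1$ if $s=v$ and $y=2$ otherwise. Then $3\leq3d(s)\leq t-y$, and $s$ is $y$-fresh with conditional probability at least $1/t$. Since $s$ is not heavy, the bound in \eqref{eq:key} with $d=(t-y)/3$ is at most $\sigma(s)K^{-3\eta+o(1)}$. There are boundedly many pairs $(t,y)$, so this case has probability at most $HK^{-3\eta+o(1)}$.

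\emph{Case 3: $t\leq t_0$ and $T$ has a heavy vertex $x$.} Let $s=v$ if $v\neq x$, and otherwise let $s$ be any out-neighbour of $v$. With conditional probability at least $1/n$, at most one line through $x$ is queried before $\tau_s$. Both $s$ and $x$ have out-degree at most $t_0$, and they are distinct vertices within Hamming distance $t_0$.

Given $s$ and the history at $\tau_s$, there are at most $K^{t_0}$ choices for $x$. For each, fix $5t_0-2$ lines through $x$ that $x$ loses under $w_0$, that have not been queried, and that avoid $s$. The vertex $x$ must win at least $4t_0-2$ of them. This has probability at most $2^{5t_0}\beta^{4t_0-2}$, independently of the lines through $s$. Using \eqref{eq:deg} with $d=t_0$, this case has probability at most
\[
nH\cdot eK^{2t_0}\cdot K^{t_0}\cdot2^{5t_0}\beta^{4t_0-2}\leq HK^{-t_0+4}.
\]

The three bounds sum to at most $HK^{-2\eta}$.
\end{proof}

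\section{Every emitter can reach every receiver}\label{sec:meet}

In this section we prove Lemma~\ref{lem:meet}. For $I\subseteq[m]$, an \emph{$I$-cube} is a set obtained by fixing all coordinates outside $I$.

\begin{lemma}\label{lem:greedy}
Let $x$ and $y$ lie in the same $I$-cube. With probability at least $k^{-|I|-0.01m}$, this cube contains a marked path of length at most $|I|$ from $x$ to $y$.
\end{lemma}

\begin{proof}
Suppose that the current vertex differs from $y$ in $j$ coordinates. Examine the $j$ lines through it in those directions, and if possible follow a marked edge that makes one more coordinate agree with $y$. These lines are at Hamming distance exactly $j-1$ from $y$, so none of them was examined before. The step succeeds with probability at least
\[
1-(1-\rho/k)^j\geq1-e^{-j\rho/k}\geq(1-e^{-j\rho})/k,
\]
where the last inequality is by concavity. To finish, note that
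\[
-\sum_{j\geq1}\log(1-e^{-j\rho})=\sum_{i\geq1}\frac{1}{i(e^{i\rho}-1)}\leq\frac2\rho\leq0.01m\log k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:three}
Let $A$ and $B$ be fixed subsets of one block, each of size at least $k^{0.98m}$. With probability at least $1-\exp(-k^{0.06m})$, this block contains a marked path of length at most $m$ from $A$ to $B$.
\end{lemma}

\begin{proof}
Partition $[m]$ into $I_1,I_2,I_3$ with $|I_1|=|I_2|=\lfloor0.3m\rfloor$, and write the points of the block as triples accordingly. We look for a path of the form
\[
(x_1,x_2,x_3)\leadsto(y_1,x_2,x_3)\leadsto(y_1,x_2,y_3)\leadsto(y_1,y_2,y_3).
\]
Its three pieces use disjoint sets of directions, so we may reveal the relevant lines in three independent rounds.

Let $A_2$ be the set of $x_2$ that occur as the second part of at least $\frac12k^{0.98m-|I_2|}$ points of $A$. These points make up at least half of $k^{0.98m}$ points in total, so $|A_2|\geq\frac12k^{|I_2|-0.02m}$. For $x_2\in A_2$, the corresponding points of $A$ have at least $\frac12k^{0.38m}$ different third parts, and so lie in that many different $I_1$-cubes.

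Fix $x_2\in A_2$ and any $y_1$. By Lemma~\ref{lem:greedy}, each of these cubes independently contains, with probability at least $k^{-0.31m}$, a marked path of length at most $|I_1|$ from $A$ to its point $(y_1,x_2,x_3)$. The probability that none does is at most $\exp(-k^{0.07m}/2)$.

Symmetrically, there is a set $B_1$ of at least $\frac12k^{|I_1|-0.02m}$ values $y_1$ with the following property. For each $y_1\in B_1$ and each $x_2$, except with probability $\exp(-k^{0.07m}/2)$, some point $(y_1,x_2,y_3)$ has a marked path of length at most $|I_2|$ to $B$ inside its $I_2$-cube.

Suppose that none of these at most $2k^m$ exceptional events occurs. For each of the at least $k^{0.55m}$ pairs $(y_1,x_2)\in B_1\times A_2$, we now have two points to join inside one $I_3$-cube. These cubes are disjoint, and each attempt succeeds with probability at least $k^{-0.42m}$. All attempts fail with probability at most $\exp(-k^{0.13m})$, and the lemma follows.
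\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:meet}]
Fix vertices $x$ and $y$, and reveal the winners and marks of the inner lines in their blocks. This determines whether $x$ is an emitter and $y$ is a receiver. Suppose that they are, and let $A_0$ and $B_0$ be the corresponding sets of at least $k^{0.985m}$ vertices. As $k^2\geq4$, there is a block $Q$ that contains neither $x$ nor $y$.

Next reveal the lines in the last two directions. Each point of $A_0$ has, with probability at least $(\rho/k)^2\geq K^{-2}$, a marked path of length at most two to the point of $Q$ with the same first $m$ coordinates. These events are independent, since they involve disjoint planes. By the Chernoff bound, except with probability $\exp(-k^{0.98m}/4)$, we obtain a set $A\subseteq Q$ of at least $k^{0.98m}$ such endpoints. In the same way we obtain a set $B\subseteq Q$ of at least $k^{0.98m}$ points with such paths to $B_0$.

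The inner lines of $Q$ are still unrevealed, so Lemma~\ref{lem:three} applies. The resulting route from $x$ to $y$ has length at most $2\ell_0+m+4\leq3\ell_0$. A union bound over $x$ and $y$ gives a failure probability of at most $3k^{2n}\exp(-k^{0.06m})\leq K^{-2n}\leq\beta^{2n}$.
\end{proof}

\section{Unconfined vertices reach emitters, and most sinks are good}\label{sec:growth}

We prove Lemma~\ref{lem:backward} together with a forward version of it.

\begin{lemma}\label{lem:grow}
There is an absolute constant $c_2>0$ with the following property. Let $S$ be a non-empty set of at most $k^{m/2000}$ vertices, and let $\cL_0$ be the set of inner lines that meet $S$. Suppose that the winners of at most $\delta|\cL_0|/4$ lines have been revealed, and nothing else. Then, with conditional probability at least $1-\exp(-c_2\eps|\cL_0|)$, an emitter can be reached from $S$ in at most $10^6\log n$ steps.
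\end{lemma}

\begin{proof}[Proof of Lemmas~\ref{lem:backward} and~\ref{lem:grow}]
In each case we grow a set by making trials. Each element of the set has $b$ trials attached to it, and no trial is used twice. An \emph{eligible} unused trial succeeds with conditional probability at least $q$, and a success adds at least $\Delta$ elements.

\emph{Forwards.} The set is a set $\cL$ of inner lines, initially $\cL_0$, and the vertices of $S$ count as reached. The trial attached to $L\in\cL$ is eligible if $L$ has at least $\delta k$ vertices that are fertile for the current $\cL$. It reveals $w(L)$ and succeeds if $w(L)$ is fertile. In that case $w(L)$ is reached, and all inner lines through it join $\cL$. Lines revealed at the outset count as used trials. Here
\[
b=1,\qquad q=\delta\eps,\qquad\Delta=\delta m.
\]

\emph{Backwards.} Condition on $s$ being a sink. The set is a set $W$ of vertices, initially the union of the inner lines through $s$. The trials attached to $x\in W$ are the pairs $(x,L)$ with $L\ni x$ inner. Such a trial is eligible if $|L\setminus W|\geq\delta k$. It asks whether $w(L)=x$, and if so it succeeds and all points of $L$ join $W$. An eligible line does not contain $s$, and all earlier trials on it have failed. Those failures can only raise the conditional probability that $w(L)=x$. So here
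\[
b=m,\qquad q=\beta,\qquad\Delta=\delta k.
\]

Let $z_0$ be the initial size of the set. We proceed in generations. Once a generation ends with size at least $nz_0$, we enter the \emph{marked phase}, in which a success also requires $L$ to be marked. This replaces $q$ by $\theta q$. We stop once a generation ends with size at least $k^{0.99m}$. Write $q'\in\{q,\theta q\}$ for the current success probability. In both processes, the choice of $C_0$ gives
\begin{equation}\label{eq:super}
q'b\Delta\geq\rho\delta^2m\geq16/\delta.
\end{equation}

Suppose that a generation starts with size $z$ and with at most $\delta bz/4$ trials used, as is true initially. We make eligible unused trials attached to the $z$ \emph{old} elements until the size is at least $(1+\delta/4)z$. If this has not happened after $J=\lfloor\delta^2bz/16\rfloor$ trials, the generation fails.

A suitable trial is always available. Indeed, by Lemma~\ref{lem:iso}(b) or (c), at least $\delta bz$ trials are eligible. At most $\delta bz/4$ of these are attached to new elements, and at most $\delta bz/2$ have been used.

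We need at most $\lceil\delta z/(4\Delta)\rceil$ successes, and $q'J\geq q'\delta^2bz/32\geq\delta z/(2\Delta)$ by \eqref{eq:super}. So the generation fails with probability at most $\exp(-q'\delta^2bz/256)$. If it does not fail, the number of used trials is at most $\delta b(1+\delta/4)z/4$, and the next generation can start.

The sizes grow geometrically, and $\theta\cdot nz_0\geq z_0$. The total failure probability is therefore at most
\[
2\sum_{j\geq0}\exp\big(-\delta^2qbz_0(1+\delta/4)^j/256\big)=\exp(-\Omega(qbz_0)).
\]
Here $qbz_0$ equals $\delta\eps|\cL_0|$ forwards and is at least $\eps m^2/2$ backwards. Both tend to infinity with $n$, by \eqref{eq:basic}.

Suppose that no generation fails. Each generation lengthens paths by at most one edge. There are at most $10^5\log n$ generations before the marked phase and at most $\ell_0$ within it. When the marked phase begins, the size is at most $3nz_0\leq k^{0.001m}$. Call the vertices reached by then (forwards), or in $W$ by then (backwards), \emph{roots}. There are at most $2k^{0.001m}$ roots.

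At the end, at least $k^{0.99m}/m$ vertices are reached (forwards) or lie in $W$ (backwards). Each is reached from a root, or reaches a root, along at most $\ell_0$ marked inner edges. By the pigeonhole principle, some root is an emitter or a receiver, respectively.
\end{proof}

It remains to find a set $S$ to which Lemma~\ref{lem:grow} applies. For this we need the adversary's edges as well as the random ones.

\begin{proof}[Proof of Lemma~\ref{lem:forward}]
Take $C_1\geq\max\{128,16/c_2\}$ and put $C_2=8/\delta$. Fix $u$. We claim that, except with probability $\beta^{4n}$, either $u$ is confined or we can stop exploring from $u$ in the following state:
\begin{itemize}
\item the reached set $S$ has at most $C_2M$ vertices, all reachable from $u$ in at most $M$ steps;
\item the set $\cL_0$ of inner lines that meet $S$ has size at least $nM/4$;
\item at most $\delta|\cL_0|/4$ winners have been revealed.
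\end{itemize}
Given this state, Lemma~\ref{lem:grow} applies by \eqref{eq:M}, and it fails with probability at most $\exp(-c_2\eps nM/4)\leq\beta^{4n}$. A union bound over the $k^n\leq\beta^{-n}$ choices of $u$ then proves the lemma.

\emph{Suppose that $\log k\leq n^2$.} Then $M\leq n^4$. Explore until $C_2M$ vertices have been reached or $M$ vertices have been processed. If the exploration runs out before this, $u$ is confined.

If $M$ vertices are processed and fewer than $C_2M$ are reached, then Lemma~\ref{lem:iso}(a) shows that there were at least $nM-C_2M\log_2(C_2M)\geq nM/2$ clean revelations. Fewer than $C_2M$ of them reached new vertices. As $np\to\infty$, the Chernoff bound shows that this has probability at most $\exp(-npM/16)\leq\beta^{4n}$.

Otherwise $|S|=C_2M$ and at most $nM$ winners have been revealed. Lemma~\ref{lem:iso}(a) gives $|\cL_0|\geq|S|(m-\log_2|S|)\geq C_2Mn/2$, as required.

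\emph{Suppose that $\log k>n^2$.} By \eqref{eq:standing} we have $r\leq k^{-1/(3n)}$. Hence $\eps\geq1/2$, $\beta\geq k^{-2}$ and $128n^2\leq M=O(\log k)$. Explore until $M$ winners have been revealed or the exploration runs out.

Call a line \emph{discovered} if it contains a reached vertex. Call a revelation \emph{wasted} if the winner lies on another line that was already discovered. Before each revelation at most $nM$ lines are discovered, and each other line meets the current one in at most one point. So a revelation is wasted with conditional probability at most $nMr$. Since $\log k>n^2$, we have $nM^2\leq k^{1/(12n)}$. With $j=32n^2$, the probability that at least $j$ revelations are wasted is therefore at most
\[
(nM^2r)^j\leq k^{-j/(4n)}=k^{-8n}\leq\beta^{4n}.
\]

Assume that fewer than $j$ are wasted. Every other revelation discovers $n-1$ new lines, of which at least $m-1$ are inner. If the exploration runs out after $i$ revelations, then $i\geq(n-1)(i-j)$. In that case $|R(u)|\leq i+1\leq2j+1$, so $u$ is confined. Otherwise $M$ winners are revealed, $|S|\leq M+1$ and $|\cL_0|\geq(m-1)(M-j)\geq nM/4$, as required.
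\end{proof}

\section{The thresholds are sharp}\label{sec:sharp}

We no longer assume \eqref{eq:standing}. Write profiles as $(a_1,a_2,z)$ with $z\in[k]^m$, and let $T_z=\{1,2\}^2\times\{z\}$. Exactly $4n-4$ lines meet $T_z$. To \emph{plant a trap} at $z$ is to choose the base winners of these lines so that $T_z$ is a directed four-cycle with no exits. The trap is \emph{intact} if all these lines keep their winners.

\subsection{Lower bounds for best-response dynamics and connectivity}

Let $\cC\subseteq[k]^m$ be a maximal set of points at pairwise Hamming distance at least five. Every point is within distance four of $\cC$, and the balls of radius two around $\cC$ are disjoint. Hence
\[
k^mK^{-4}\leq|\cC|\leq\frac{k^m}{\binom m2(k-1)^2}.
\]
Plant a trap at every $z\in\cC$, and call the lines involved \emph{planted}. Choose all other base winners independently and uniformly. After the perturbation, those other winners are still independent and uniform.

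Only $o(k^n)$ vertices lie on planted lines. So $\expec Z\geq1-o(1)$, and $\Prob(Z\geq1)\geq1/3$ by Lemma~\ref{lem:sinks}. Consequently, if an event has probability at most $\lambda/3$ in this model, then by averaging some fixed base game gives it conditional probability at most $\lambda$ given $\mathsf{PNE}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By Lemma~\ref{lem:first}, with probability $h(T_z)r^{4n-4}$ the trap $T_z$ is intact and the walk enters it. These events are disjoint, so
\[
\sum_{z\in\cC}h(T_z)\leq r^{-4n+4}.
\]
Each vertex of $T_z$ is a sink with probability $\beta r^{n-1}$. The hypothesis gives $\beta\leq2\log(1/r)/k\leq(\log K)/K$. So the walk reaches a sink in some $T_z$ with probability at most
\[
4\beta r^{-3n}\leq4K^{-3\eta}\log K.
\]

Any other vertex $s$ lies on at most one planted line, so $\sigma(s)\leq k^{1-n}$. Suppose that $x$ lies on no planted line and that $x'$ is adjacent to $x$ in the Hamming graph. Then $h(x')\geq h(x)/K$. Indeed, the line queried at time $\tau_x$ is won by $x$ with probability $1/k$, and the next query contains $x'$ with probability $1/n$. Similarly, if $x$ lies on a line that meets $T_z$, where $z\in\cC$, then $h(T_z)\geq h(x)/K$.

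Every vertex $s$ is within distance five of a planted line. So there is $z\in\cC$ with $T_z$ within distance six of $s$ and $h(s)\leq K^6h(T_z)$. Each $z$ serves at most $4K^6$ vertices, and hence
\[
\sum_sh(s)\leq4K^{12}r^{-4n}\leq4K^{14}.
\]
By Lemma~\ref{lem:first}, the walk reaches a sink with probability at most
\[
4K^{-3\eta}\log K+4K^{14}k^{1-n}\leq K^{-\eta}/3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connect}\textup{(iii)}]
The planted traps are intact independently. If $r\geq k^{-1/4+\eta}$, the expected number of intact traps is at least $|\cC|r^{4n}\geq k^{\eta n}$. So the game is weakly acyclic with probability at most $\exp(-k^{\eta n})$.

For connectedness, plant instead at each $z\in\cC$ a sink $(1,1,z)$ and a vertex $(2,1,z)$ whose only out-edge goes to that sink. This involves $2n-1$ lines, and again $\Prob(Z\geq1)\geq1/3$. If two of these pairs are intact, the game is not connected. When $r\geq k^{-1/2+\eta}$, the expected number of intact pairs is at least $k^{\eta n}$. So the game is connected with probability at most $\exp(-k^{\eta n}/8)$.
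\end{proof}

\subsection{A lower bound for all simple adaptive dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
It remains to treat $\eps<\eps^*$, for which $2r^4>1$ and $4pr<1$. Put $c=10^{-3}$, and suppose that some $f$ has $S(f,g)>1-c$ for all $g$.

We use base games with payoffs in $\{0,1\}$. Player 1 earns $1$ when $a_1=a_2$, and player 2 earns $1$ when $a_1\neq a_2$. Call $z$, and every profile $(a_1,a_2,z)$, \emph{even} or \emph{odd} according to the sum of the coordinates of $z$. Each player $i\geq3$ is either of \emph{even type}, earning $1$ exactly at even profiles, or of \emph{odd type}, earning $1$ exactly at odd profiles. After the perturbation, the preferences of different players are independent.

For an even profile $a$, consider player $i\geq3$ of even type, and condition on $a$ winning her line through $a$. Let $q_i(a)$ be the probability that her perturbed preferences make $f$ change her action at $a$ with positive probability. Because $f$ is a simple adaptive dynamic, $q_i(a)$ does not depend on the types of the other players.

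First we show that the $q_i(a)$ are small. Take a set $I$ of $\lceil m/2\rceil$ of the players $3,\dots,n$, and let these be the players of even type. Then
\[
\mu=\expec Z\leq2^n(pr)^{\lfloor m/2\rfloor}=o(1).
\]
All even profiles have the same value of $\sigma$, and together they contribute at least $\mu/2$ to $\mu$. If $f$ converges, there must be a sink at which no player can move. Let $\bar Q_I$ be the average over even $a$ of $1-\prod_{i\in I}(1-q_i(a))$. The expected number of sinks at which no player can move is at most $\mu(1-\bar Q_I/2)$. By Lemma~\ref{lem:sinks},
\[
1-c<(1+\mu)(1-\bar Q_I/2),
\]
and so $\bar Q_I\leq3c$. Two such sets $I$ cover $\{3,\dots,n\}$, and $1-\prod_i(1-q_i)\geq\frac12\min\{1,\sum_iq_i\}$. Hence
\begin{equation}\label{eq:stable}
\text{the average over even $a$ of }\ \min\Big\{1,\sum_{i\geq3}q_i(a)\Big\}\ \text{ is at most }12c.
\end{equation}

Now let all players $i\geq3$ be of even type. This plants a trap at every even $z$, on disjoint sets of lines. The number of intact traps is binomial with mean $\nu=2^{m-1}r^{4n-4}\to\infty$. Call an intact trap \emph{leaky} if some player $i\geq3$ can move at one of its vertices.

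Given that $T_z$ is intact, player $i$ can move at $a\in T_z$ with probability at most $q_i(a)/r^3\leq2q_i(a)$. By \eqref{eq:stable}, the expected number of leaky traps is at most $96c\nu$. By Markov's inequality and the Chernoff bound, with probability at least $1-192c-o(1)\geq0.8$ some intact trap is not leaky. Play that starts in such a trap stays there and never reaches an equilibrium.

Finally, each even $T_z$ independently contains a sink with probability at least $pr^{n-1}$, and $2r>1$. So $\Prob(\mathsf{PNE})=1-o(1)$. For this base game, therefore, $S(f,g)\leq0.2+o(1)$, which is a contradiction.
\end{proof}

\end{document}
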